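# Short Proofs for Path Checking of MTL and TPTL over Data Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logics MTL and TPTL extend linear temporal logic with constraints on differences of data values. Feng, Lohrey and Quaas showed that, over finite and periodic data words, path checking is P-complete for MTL and PSPACE-complete for TPTL. We give a much shorter proof. For P-hardness, we write the wires of a circuit in a list and iterate one fixed modality. For the upper bounds, we evaluate the formula directly, using one lemma about shifts by a period. The same ideas recover the finer classification by number of registers and encoding of numbers.

## 1. Introduction

*Metric temporal logic* (MTL) [7] and *timed propositional temporal logic* (TPTL) [1] are quantitative versions of linear temporal logic (LTL). The first attaches intervals to the until modality. The second stores values in registers for later comparison. Both were designed for timestamps, but they can also be read over *data words*, whose values may go down as well as up. The run of a one-counter machine is a typical example.

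*Path checking* asks whether one given word satisfies one given formula [12]. Kuhtz and Finkbeiner [9] placed this problem in NC for LTL, and Bundala and Ouaknine [2] did so for MTL over finite timed words. Markey and Raskin [11] gave a polynomial time algorithm for MTL along an ultimately periodic timed path. Demri, Lazić and Sangnier [4] proved PSPACE-completeness for FreezeLTL, the equality fragment of TPTL, over runs of deterministic one-counter machines. The case of MTL and TPTL over data words was settled by Feng, Lohrey and Quaas.

**Theorem 1.1** ([6]). *Path checking is P-complete for MTL and PSPACE-complete for TPTL. This holds over finite and over infinite periodic data words, and for unary and binary encodings of the numbers in words and formulas.*

In this paper we reprove the theorem, as Theorems 4.1, 4.4, 5.1 and 5.4. Their only outside ingredients are the hardness of the circuit value problem and of quantified Boolean formulas. The only earlier proof we know is that of [6], and ours differs from it as follows.

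- **P-hardness of MTL.** The reduction in [6] starts from layered alternating circuits of fan-in and fan-out two. It decomposes the wiring between layers into cycles, cuts these open with copied gates, and aligns the resulting gate orders. Our word is just the edge list of the circuit, and our formula is $(\mathrm F_{=1}\mathrm X\neg)^N\,\mathrm{false}$.
- **MTL is in P.** In [6] this is obtained through one-register TPTL, LTL on compressed words, and Ehrenfeucht–Fraïssé games. We only test whether an arithmetic progression meets an interval.
- **TPTL is in PSPACE.** We keep from [6] the idea of bounding the witness of an until formula by periodicity and by the largest constant. We dispense with the relative semantics, the truncation of register values and the folding of positions. One fixed bound makes the ordinary recursive evaluation work.

We also prove the refinements of Theorem 1.1 from [6]. Among these, the one-register algorithm and the hardness proof for two-register FreezeLTL become considerably shorter. Two PSPACE-hardness reductions of [6] were already short. We include them essentially unchanged (Theorems 5.4 and 5.5) to keep the paper self-contained.

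## 2. Temporal Logics over Data Words

**Data words.** A *data word* is a nonempty finite or infinite sequence $w=(P_0,d_0)(P_1,d_1)\dots$, where $P_i$ is a set of atomic propositions and $d_i\in\mathbb N$. It is *pure* if every $P_i$ is empty, and then we list only the values. It is *(strictly) monotonic* if $d_0,d_1,\dots$ is nondecreasing (strictly increasing). We write $\min(u)$ and $\max(u)$ for the extreme values in a finite word $u$.

An infinite input word has the form $u_1(u_2)^\omega_{+k}$, with $u_1,u_2$ finite, $u_2$ nonempty and $k\in\mathbb N$. It consists of $u_1$ followed by copies number $s=0,1,2,\dots$ of $u_2$, where $sk$ is added to all values in copy $s$. Throughout, $\ell=|u_1|$, $p=|u_2|$ and $n=\ell+p$. Thus
$$P_{i+p}=P_i\quad\text{and}\quad d_{i+p}=d_i+k\qquad\text{for all } i\ge\ell. \tag{1}$$

**TPTL.** The formulas are
$$\varphi::=\mathrm{true}\mid q\mid x\sim c\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\,\mathrm U\,\varphi\mid x.\varphi,$$
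where $q$ is a proposition, $x$ a register, $c\in\mathbb Z$ and ${\sim}\in\{<,\le,=,\ge,>\}$. Fix a word $w$, a position $i$, and a valuation $\nu$ of the registers by integers. Boolean connectives have their usual meaning, and:

- $(i,\nu)\models q$ if $q\in P_i$;
- $(i,\nu)\models x\sim c$ if $d_i-\nu(x)\sim c$;
- $(i,\nu)\models x.\alpha$ if $(i,\nu[x\mapsto d_i])\models\alpha$;
- $(i,\nu)\models\alpha\,\mathrm U\,\beta$ if there is a *witness*, that is, a position $j>i$ with $(j,\nu)\models\beta$ and $(t,\nu)\models\alpha$ for all $i<t<j$.

*Path checking* asks whether $(0,\nu_0)\models\varphi$, where $\nu_0$ maps every register to $d_0$. We put $\mathrm F\alpha=\mathrm{true}\,\mathrm U\,\alpha$ and $\mathrm X\alpha=\mathrm{false}\,\mathrm U\,\alpha$, and write $|\varphi|$ for the number of nodes in the syntax tree. A formula is *closed* if each constraint $x\sim c$ in it lies within a subformula $x.\alpha$. The truth of a closed formula does not depend on $\nu$.

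**MTL and fragments.** MTL formulas are built from true and propositions by Boolean connectives and modalities $\alpha\,\mathrm U_I\,\beta$, where $I\subseteq\mathbb Z$ is a possibly unbounded interval. Here a witness $j$ must also satisfy $d_j-d_i\in I$. We put $\mathrm F_I\alpha=\mathrm{true}\,\mathrm U_I\,\alpha$ and $\mathrm F_{=1}=\mathrm F_{[1,1]}$, and omit $I$ if $I=\mathbb Z$. In *succinct MTL* (SMTL), $I$ may be a finite union of intervals. Reading $\alpha\,\mathrm U_I\,\beta$ as $x.(\alpha\,\mathrm U\,(x\in I\wedge\beta))$ turns formulas of both logics into closed one-register TPTL formulas of linear size.

FreezeLTL is TPTL with only the constraints $x=0$. A superscript $r$ limits the number of registers. A subscript u or b means that constants are unary or binary. The prefix "Pure" forbids propositions, and a suffix such as $(\mathrm F,\mathrm X)$ lists the permitted modalities.

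## 3. Background from Complexity Theory

Hardness refers to logspace reductions. We reduce from three problems.

**Circuit value.** A *NAND circuit* has gates $0,\dots,N-1$ and a set $E$ of pairs $(u,v)$ with $u<v$, read as "$v$ is an input of $u$". A gate is true exactly if one of its inputs is false. In particular, a gate without inputs is false. Deciding whether gate $0$ is true is P-complete. Indeed, evaluating a Boolean circuit listed in topological order is P-complete [10]. Each constant, NOT, AND or OR gate can be replaced by at most three NAND gates, after which we reverse the numbering.

**Quantified Boolean formulas.** Deciding a sentence $Q_1z_1\dots Q_Nz_N\,\gamma$, with $Q_i\in\{\exists,\forall\}$ and $\gamma$ propositional, is PSPACE-complete [14].

**Quantified subset sum.** This problem is used only for the two-register refinements. Given sets $A_i=\{1,a_i\}$ and a target $b$, with $a_i,b\ge1$ in binary, it is PSPACE-complete to decide
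$$Q_1z_1\in A_1\ \dots\ Q_Nz_N\in A_N:\quad z_1+\dots+z_N=b. \tag{2}$$
Travers [15] proves this for choices from sets $\{0,a_i\}$. Adding $1$ to every choice and $N$ to the target gives our form.

## 4. Upper Complexity Bounds

Fix an input formula $\varphi$ and, unless the word is said to be finite, $w=u_1(u_2)^\omega_{+k}$. Let $C$ be the largest absolute value of a constant in $\varphi$, or $0$ if there is none.

### 4.1. Polynomial Space Upper Bound for TPTL

**Theorem 4.1.** *Over finite and infinite binary encoded data words, $\mathrm{TPTL_b}$ path checking belongs to PSPACE.*

We prepare the proof with two lemmas. Call a register $x$ *expired* at $(i,\nu)$ if $d_j-\nu(x)>C$ for all $j\ge i$.

**Lemma 4.2.** *Let $i\ge\ell$. Suppose that for every register $x$, either $\nu'(x)=\nu(x)+k$, or $\nu'(x)=\nu(x)$ and $x$ is expired at $(i,\nu)$. Then $(i,\nu)$ and $(i+p,\nu')$ satisfy the same subformulas of $\varphi$.*

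*Proof.* We use induction on the subformula. Propositions are covered by (1), and Boolean connectives are immediate. For $x\sim c$, the differences $d_i-\nu(x)$ and $d_{i+p}-\nu'(x)$ are equal or both exceed $C$. For $x.\alpha$, the updated valuations again satisfy the hypothesis, since $d_{i+p}=d_i+k$. For $\alpha\,\mathrm U\,\beta$, the hypothesis also holds at every position after $i$. Hence $j$ is a witness at $(i,\nu)$ exactly if $j+p$ is one at $(i+p,\nu')$. ∎

Adding $k$ to all registers gives:
$$\text{a closed subformula has the same truth value at } i \text{ and } i+p \text{ whenever } i\ge\ell. \tag{3}$$

Let $D=\max(u_1u_2)-\min(u_2)$. Put $m=\lceil (C+D+1)/k\rceil$ if $k>0$, and $m=0$ if $k=0$. Let $B=n+mp$.

**Lemma 4.3.** *Let all values of $\nu$ be among $d_0,\dots,d_i$. If a subformula $\alpha\,\mathrm U\,\beta$ holds at $(i,\nu)$, then its least witness $j$ is at most $i+B$.*

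*Proof.* Suppose not. Then $t=j-p$ exceeds $i+\ell+mp$. We claim that Lemma 4.2 applies at $t$ with $\nu'=\nu$. For $k=0$ this is clear. For $k>0$, let $e=\lfloor i/p\rfloor$. The values up to position $i$ are at most $\max(u_1u_2)+ek$, and those from position $t$ on are at least $\min(u_2)+(e+m)k$. The gap is $mk-D>C$, so every register is expired at $(t,\nu)$.

By the claim, $\beta$ holds at $(t,\nu)$. Since $i<t<j$, this makes $t$ a smaller witness, a contradiction. ∎

*Proof of Theorem 4.1.* Evaluate $\varphi$ at $(0,\nu_0)$ recursively from the definition of $\models$, but at position $i$ try only witnesses $j\le i+B$. For a finite word, take $B=|w|$ and stay inside the word. Registers always hold values of current or earlier positions, so the result is correct by Lemma 4.3.

The recursion has depth at most $|\varphi|$ and never passes position $|\varphi|B$. All positions reached, and their data values, have polynomially many bits, and the letter at a position is computed from (1). So polynomial space suffices. ∎

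**Straight-line programs.** As in [6], the finite words in the input may be compressed by acyclic rules $A\to(P,d)$, $A\to A'A''$ and $A\to A'+d$, one for each variable. The last kind adds $d$ to all values. Lengths, minima and maxima are computed bottom-up, and the letter at a given position top-down, all in polynomial time. The proof of Theorem 4.1 therefore applies unchanged.

### 4.2. Polynomial Time Upper Bounds

For MTL we use the customary labelling of positions by subformulas (compare [11, 12]).

**Theorem 4.4.** *Over finite and infinite binary encoded data words, $\mathrm{MTL_b}$ path checking belongs to P.*

*Proof.* For a finite word, tabulate all subformulas at all positions, bottom-up. For an infinite word, do so at the positions $i<n$. By (3), this determines the truth values everywhere.

Only $\alpha\,\mathrm U_I\,\beta$ needs an argument. Test the candidate witnesses $j<n+p$ directly. Every other candidate is $j=t+hp$ with $n\le t<n+p$ and $h\ge1$. The interval $(i,n+p)$ contains the full period $[n,n+p)$. So by (3), $j$ is a witness exactly if $\alpha$ holds throughout $(i,n+p)$, $\beta$ holds at $t$, and
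$$d_t-d_i+hk\in I.$$
For each of the $p$ choices of $t$, it remains to decide whether an arithmetic progression meets an interval. This takes at most one division. ∎

This completes the upper bounds of Theorem 1.1. The rest of the section treats TPTL with a bounded number of registers. Following [6], call $w$ *quasi-monotonic* if $\max(u_1)\le\max(u_2)\le\min(u_2)+k$. Monotonic words have this property.

**Theorem 4.5.** *For fixed $r$, path checking belongs to P for $\mathrm{TPTL}^r_{\mathrm b}$ over finite binary encoded words, and for $\mathrm{TPTL}^r_{\mathrm u}$ over infinite words that are unary encoded, or binary encoded and quasi-monotonic.*

*Proof.* In each case $B$ is polynomial in the input size. In the last case this holds because $D\le k$, so that $m\le C+2$. The recursion of Theorem 4.1 has at most $|\varphi|(|\varphi|B+1)^{r+1}$ distinct calls, and we store their results. ∎

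**Theorem 4.6.** *Over infinite binary encoded data words, $\mathrm{TPTL}^1_{\mathrm b}$ path checking belongs to P.*

A valuation is now a single number $a$. Call a position $j$ *critical for $a$* if $j<n$, or if some constraint of $\varphi$ has different truth values at $(j-p,a)$ and $(j,a)$. As observed in [6], there are few such changes. For $\ell\le t<n$, the data values at $t,t+p,t+2p,\dots$ form an arithmetic progression. Along it each constraint changes its truth value at most twice, at places found by division. Hence there are at most $n+2p|\varphi|$ critical positions, and they can be listed in polynomial time.

The next lemma is a local form of the generalized stuttering principle for LTL [8]. Given $\alpha\,\mathrm U\,\beta$ and $a$, call $t$ *decisive* if $(t,a)\models\beta\vee\neg\alpha$. Then $\alpha\,\mathrm U\,\beta$ holds at $(j,a)$ exactly if the first decisive position after $j$ exists and satisfies $\beta$.

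**Lemma 4.7.** *Let $\psi$ be a subformula of $\varphi$. If no position in $[j,j+|\psi|p]$ is critical for $a$, then $\psi$ has the same truth value at $(j-p,a)$ and $(j,a)$.*

*Proof.* Note that $j-p\ge\ell$. We use induction on $\psi$. Propositions are covered by (1), constraints by the hypothesis, and formulas $x.\alpha$, which are closed, by (3). Boolean connectives are immediate.

Let $\psi=\alpha\,\mathrm U\,\beta$. By induction, each of $\alpha,\beta$ has the same value at $t-p$ as at $t$, for all $t\in(j,j+p]$. If $(j-p,j]$ contains a decisive position, then the first decisive positions after $j-p$ and after $j$ differ by $p$ and agree on $\beta$. Otherwise, the decisive positions after $j-p$ are exactly those after $j$. ∎

*Proof of Theorem 4.6.* For $a\in\{d_0,\dots,d_{n-1}\}$, list the polynomially large set $S_a$ of positions $j$ such that $[j,j+|\varphi|p]$ contains a position critical for $a$. It includes $[0,n)$. We tabulate all subformulas bottom-up at the pairs $(j,a)$ with $j\in S_a$. By Lemma 4.7, the value at any other position $j$ can be read off at the largest element of $S_a$ below $j$ that is congruent to $j$ modulo $p$.

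Atoms and Boolean connectives are immediate. For $x.\alpha$ at $j$, use (3) to pass to a position $i<n$, and look up $\alpha$ at $(i,d_i)$. For $\alpha\,\mathrm U\,\beta$ at $(j,a)$, the first decisive position $t>j$, if there is one, lies in $(j,j+p]\cup S_a$. Otherwise $t-p$ would be an earlier one, by Lemma 4.7. So polynomially many lookups suffice. The answer is the entry for $\varphi$ at $(0,d_0)$. ∎

## 5. Lower Complexity Bounds

All words and formulas in this section are given by explicit expressions and can be written down in logarithmic space.

### 5.1. P-Hardness Results

Evaluating a circuit by nested modalities is the standard way to prove P-hardness for branching-time logics (see [13]). Using data values as links between positions is also familiar (see [3]). We combine the two to simulate branching on a single word.

**Theorem 5.1.** *Over pure unary encoded data words, finite or infinite, $\mathrm{PureMTL(F,X)_u}$ path checking is P-hard.*

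*Proof.* Given a NAND circuit, list its pairs $(u,v)\in E$ in order of nondecreasing $u$, and put
$$w=0\cdot\prod_{(u,v)\in E}(2u+1,\ 2v),\qquad \Diamond\psi=\mathrm F_{=1}\mathrm X\,\psi .$$
Say that a position with value $2u$ *represents* gate $u$. Such a position is either the initial one or belongs to a pair $(u',u)$ with $u'<u$. Either way, it precedes all pairs $(u,v)$, and the first letters of these pairs are exactly the positions with value $2u+1$. Therefore:

$(\ast)$ From any representative of $u$, the modality $\Diamond$ reaches one representative of each input of $u$, and no other position.

Let $\varphi_0=\mathrm{false}$ and $\varphi_{t+1}=\Diamond\neg\varphi_t$. We claim that, for $u\ge N-t$, the formula $\varphi_t$ holds at a representative of $u$ exactly if gate $u$ is true. For $t=0$ there is no such gate. If $u\ge N-t-1$, then all inputs of $u$ are at least $N-t$. By $(\ast)$ and induction, $\varphi_{t+1}$ then says that some input of $u$ is false. This proves the claim.

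Hence $w$ satisfies $\varphi_N$ exactly if gate $0$ is true. For an infinite word, append $(0)^\omega_{+0}$, whose positions we do not count as representatives. It contains no odd value, so $(\ast)$ is unaffected. ∎

**Example 5.2.** Let $N=4$ and $E=\{(0,1),(0,2),(1,2),(2,3)\}$. Gates $0$ and $2$ are true, and gates $1$ and $3$ are false. The word is
$$0,\quad 1,2,\quad 1,4,\quad 3,4,\quad 5,6.$$
Both occurrences of $4$ represent gate $2$. From either one, $\mathrm F_{=1}$ leads to $5$ and $\mathrm X$ leads on to $6$, which represents the input $3$.

On monotonic words we follow the idea of [6] that a difference of values can identify a wire. A quadratic sequence with distinct differences, in the manner of Erdős and Turán [5], removes the need for layers and for $\mathrm X$.

**Theorem 5.3.** *Over strictly monotonic pure unary encoded data words, finite or infinite, path checking is P-hard for $\mathrm{PureSMTL(F)_u}$, and hence for $\mathrm{PureTPTL^1(F)_u}$.*

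*Proof.* Let $g(u)=Nu^2+u$ and $w=g(0),\dots,g(N-1)$, where position $u$ represents gate $u$. For $u<v$, dividing $g(v)-g(u)$ by $N$ gives remainder $v-u$ and quotient $(v-u)(v+u)$. So the difference determines $(u,v)$. Thus $\Diamond=\mathrm F_S$ with $S=\{g(v)-g(u):(u,v)\in E\}$ satisfies $(\ast)$, and $\varphi_N$ evaluates the circuit as before. All values $g(u)$ are below $N^3$, so appending $(2N^3)^\omega_{+1}$ preserves $(\ast)$. ∎

### 5.2. PSPACE-Hardness Results

The first two reductions are those of [6], where the first is adapted from [4]. We abbreviate
$$\langle\exists:\chi\rangle\psi=\mathrm F(\chi\wedge\psi),\qquad \langle\forall:\chi\rangle\psi=\neg\mathrm F(\chi\wedge\neg\psi).$$

**Theorem 5.4.** *Over strictly monotonic pure unary encoded data words, finite or infinite, $\mathrm{PureTPTL(F)_u}$ path checking is PSPACE-hard.*

*Proof.* Given $Q_1z_1\dots Q_Nz_N\,\gamma$, take the word $0,1,\dots,2N+1$ or the infinite word $0,1,2,\dots$. The registers $x_0,\dots,x_N$ initially hold $0$. Obtain $\gamma'$ from $\gamma$ by replacing each $z_i$ with the constraint $x_i=2N+1-2i$, and put
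$$\theta_i=\langle Q_i:\ x_i=2i-1\vee x_i=2i\rangle\;x_i.\theta_{i+1}\quad(1\le i\le N),\qquad \theta_{N+1}=\mathrm F(x_0=2N+1\wedge\gamma').$$
Starting from $\theta_1$ at position $0$, each $\theta_i$ with $i\le N$ is reached at a position at most $2i-2$, with $x_i$ still holding $0$. It therefore applies $Q_i$ to the choice between storing $2i-1$ ("false") and $2i$ ("true") in $x_i$. Finally, $\theta_{N+1}$ evaluates $\gamma$ under the stored assignment. So the word satisfies $\theta_1$ exactly if the sentence is true. ∎

This completes the proof of Theorem 1.1. On infinite words, two registers suffice once either the constants or the data values are binary.

**Theorem 5.5.** *Over the fixed word $0,1,2,\dots$, path checking for $\mathrm{PureTPTL^2(F)_b}$ is PSPACE-hard.*

*Proof.* Given (2), let $\theta_i=y.\langle Q_i:\ y=1\vee y=a_i\rangle\,\theta_{i+1}$ for $1\le i\le N$, and let $\theta_{N+1}$ be $x=b$. At position $s$, the formula $\theta_i$ applies $Q_i$ to the positions $s+z$ with $z\in A_i$. The register $x$ holds $0$ throughout. So the word satisfies $\theta_1$ exactly if (2) holds. ∎

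For equality tests alone, we use an edge list again. This time the offset makes the period generate the edges for every partial sum.

**Theorem 5.6.** *Over infinite pure binary encoded data words, $\mathrm{PureFreezeLTL^2(F,X)}$ path checking is PSPACE-hard.*

*Proof.* Given (2) with $N\ge1$, let $k=N+2$ and
$$w=(bk+N+1,\ 1)\ \Big(\prod_{i=1}^N\prod_{z\in A_i}(0,\ i,\ i,\ zk+i+1)\Big)^\omega_{+k}.$$
Copy $s$ of the period consists of the blocks
$$\big(sk,\ \ sk+i,\ \ sk+i,\ \ (s+z)k+i+1\big).$$
Comparing residues modulo $k$ shows that two adjacent values are equal only in the middle of a block.

Consider position $1$ and the last positions of blocks. Such a position *represents* $(s,i)$, where $1\le i\le N+1$, if its value is $sk+i$. Position $1$ represents $(0,1)$. Since $z\ge1$, every representative of $(s,i)$ precedes copy $s$. So for $i\le N$, the modality
$$\Diamond\psi=y.\mathrm F\big(y=0\wedge\mathrm X(y=0\wedge\mathrm X\psi)\big)$$
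leads from a representative of $(s,i)$ to one representative of $(s+z,i+1)$ for each $z\in A_i$, and to no other position.

The register $x$ keeps its initial value $bk+N+1$. Hence $x=0$ holds at a representative of $(s,N+1)$ exactly if $s=b$. Let $M_i$ be $\Diamond$ if $Q_i=\exists$, and $\neg\Diamond\neg$ otherwise. Then $w$ satisfies $\mathrm X\,M_1\cdots M_N\,(x=0)$ exactly if (2) holds. ∎

## 6. Summary and Open Problems

The results above give the following classification, due to [6]. Each entry means completeness for the class shown.

| Logic | finite words | infinite unary words | infinite binary words |
|---|---|---|---|
| MTL, SMTL, $\mathrm{TPTL}^1$ (u or b) | P | P | P |
| $\mathrm{TPTL}^r_{\mathrm u}$, fixed $r\ge2$ | P | P | PSPACE |
| $\mathrm{TPTL}^r_{\mathrm b}$, fixed $r\ge2$ | P | PSPACE | PSPACE |
| TPTL (u or b) | PSPACE | PSPACE | PSPACE |

For SMTL and the TPTL fragments, the entries for infinite unary words also hold for binary encoded monotonic or quasi-monotonic words. The application to deterministic one-counter machines in [6, Section 6] rests on a separate translation of runs into periodic words, which we have not revisited.

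Theorem 5.3 needs only the modality $\mathrm F$, whereas Theorem 5.1 uses $\mathrm X$ to cross an edge. Our arguments do not settle whether path checking for $\mathrm{PureMTL(F)}$ is P-hard.

## References

1. R. Alur and T. A. Henzinger. A really temporal logic. *J. ACM* 41(1), 1994.
2. D. Bundala and J. Ouaknine. On the complexity of temporal-logic path checking. *ICALP*, 2014.
3. S. Demri and R. Lazić. LTL with the freeze quantifier and register automata. *ACM Trans. Comput. Log.* 10(3), 2009.
4. S. Demri, R. Lazić and A. Sangnier. Model checking memoryful linear-time logics over one-counter automata. *Theoret. Comput. Sci.* 411, 2010.
5. P. Erdős and P. Turán. On a problem of Sidon in additive number theory, and on some related problems. *J. London Math. Soc.* 16, 1941.
6. S. Feng, M. Lohrey and K. Quaas. Path checking for MTL and TPTL over data words. *Log. Methods Comput. Sci.* 13(3:19), 2017. arXiv:1412.3644.
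7. R. Koymans. Specifying real-time properties with metric temporal logic. *Real-Time Systems* 2(4), 1990.
8. A. Kučera and J. Strejček. The stuttering principle revisited. *Acta Informatica* 41, 2005.
9. L. Kuhtz and B. Finkbeiner. LTL path checking is efficiently parallelizable. *ICALP*, 2009.
10. R. E. Ladner. The circuit value problem is log space complete for P. *SIGACT News* 7(1), 1975.
11. N. Markey and J.-F. Raskin. Model checking restricted sets of timed paths. *Theoret. Comput. Sci.* 358, 2006.
12. N. Markey and Ph. Schnoebelen. Model checking a path. *CONCUR*, 2003.
13. Ph. Schnoebelen. The complexity of temporal logic model checking. *Advances in Modal Logic* 4, 2003.
14. L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC*, 1973.
15. S. Travers. The complexity of membership problems for circuits over sets of integers. *Theoret. Comput. Sci.* 369, 2006.
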